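# On the approximate recognition of $H$-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $H$-graph is an intersection graph of connected subgraphs of a subdivision of $H$. Chaplick, Töpfer, Voborník, and Zeman proved that recognizing $H$-graphs is NP-complete whenever $H$ is not a cactus. We show that this hardness survives an arbitrarily large constant gap. For every such $H$ and every $k$, it is NP-hard to distinguish $H$-graphs from graphs that have no host, of any size, whose blocks have at most $k$ independent cycles each.

The condition on $H$ is exact. For every fixed cactus $H$, we give a polynomial-time algorithm that represents any $H$-graph in some cactus.

We prove two further gaps. If $H$ is not a cactus or has three independent cycles in one component, then for every fixed $H'$ it is NP-hard to distinguish $H$-graphs from graphs that are not $H'$-graphs, even among split graphs. For one fixed $H$ of treewidth two and every $k$, it is NP-hard to distinguish $H$-graphs from graphs with no host of treewidth at most $k$.

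## 1 Introduction

A *representation* of a graph $G$ in a graph $K$ assigns to each $v\in V(G)$ a nonempty connected set $R_v\subseteq V(K)$, so that distinct vertices $u,v$ are adjacent exactly when $R_u\cap R_v\ne\emptyset$. Representations in paths, cycles, and trees give the interval, circular-arc, and chordal graphs. For these classes a representation can be found in linear time, and many algorithms begin by finding one. We study whether more complicated representations can be found at least approximately.

### 1.1 $H$-graphs

Following Biró, Hujter, and Tuza [BHT92], we call $G$ an *$H$-graph* if it has a representation in a subdivision of $H$. We then call $H$ a *host* of $G$. These authors asked whether $H$-graphs can be recognized in polynomial time for each fixed $H$.

Chaplick, Töpfer, Voborník, and Zeman [CTVZ21] proved that recognition is NP-complete if $H$ has a diamond minor, that is, if $H$ is not a cactus. They also gave a polynomial-time algorithm for each fixed tree. Ağaoğlu Çağırıcı et al. [ACD+23] extended the hardness to all connected $H$ with two distinct cycles, and gave an algorithm for a cycle with a pendant edge.

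**Motivation.** These hardness results concern one prescribed host. An algorithm that needs a representation, such as the dominating set algorithm of [CTVZ21], remains polynomial if the representation uses a larger host of constant size. This leads to a relaxed question.

> Let $H$ be fixed. Given an $H$-graph, can one find in polynomial time a representation in some host of bounded complexity?

We measure a host in four ways: by its size, cyclomatic number, level, and treewidth. The *level* is the largest cyclomatic number of a block, so cacti are the graphs of level at most one. A bound on any of these measures bounds the later ones. Hardness for a later measure is therefore a stronger statement.

### 1.2 Our results

- *Hardness for non-cacti.* In Section 3 we prove that, for every non-cactus $H$ and every $k$, it is NP-hard to distinguish $H$-graphs from graphs with no host of level at most $k$ (Theorem 1).
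- *An algorithm for cacti.* In Section 4 we show that, for a fixed cactus $H$, a host of level at most one can be found in polynomial time (Theorem 2). This gives a complete dichotomy for the level (Corollary 3).
- *Size and cyclomatic number.* In Section 5 we prove that three cycles in one component of $H$ already rule out a bound on these two measures (Theorem 4). We also show that exact recognition is NP-complete on split graphs in the whole range of [ACD+23] (Theorem 5).
- *Treewidth.* Let $\Delta_4$ be the triangle with each edge taken four times. In Section 6 we rule out even hosts of bounded treewidth when $H$ has a $\Delta_4$ minor (Theorem 6).

| Fixed graph $H$ | size | cyclomatic number | level | treewidth |
|---|---|---|---|---|
| connected cactus, two cycles | open | open | polynomial | polynomial |
| connected cactus, at least three cycles | NP-hard | NP-hard | polynomial | polynomial |
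| not a cactus | NP-hard | NP-hard | NP-hard | Problem 2 |
| has a $\Delta_4$ minor | NP-hard | NP-hard | NP-hard | NP-hard |

*Table 1. Finding, for a given $H$-graph, a representation in a host with the indicated measure bounded. "NP-hard" holds for every constant bound.*

**Open problems.** The classification is complete only for the level. The remaining cases are stated as problems in Sections 5 and 6.

**Related developments.** The reduction in [CTVZ21] starts from the interval dimension of posets. The inapproximability of poset dimension in [CLN13] has yes-instances of growing dimension, so it does not give a fixed host. We start instead from the hardness of coloring 3-colorable graphs with constantly many colors, recently proved by Fei, Minzer, and Wang [FMW26] and by OpenAI [Ope26].

Theorem 6 needs a directed version of that result, which we prove by adapting the reduction of [Ope26]. The directed version implies the undirected one, so our proofs do not assume either preprint.

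## 2 Preliminaries

Input graphs are simple. Hosts may have loops and parallel edges, and their vertices are called *nodes*. We always take the subdivision carrying a representation to be simple. An induced subgraph of an $H$-graph is an $H$-graph. If $H_1$ is a minor of $H_2$, then every $H_1$-graph is an $H_2$-graph.

The *size* of $H$ is $\|H\|=|V(H)|+|E(H)|$. Its *cyclomatic number* is $|E(H)|-|V(H)|+c$, where $c$ is the number of components. Its treewidth is that of any simple subdivision. Subdividing edges preserves cyclomatic number, level, and treewidth. Cacti need not be connected.

Let $\Theta$ consist of two nodes joined by three parallel edges. The diamond is a subdivision of $\Theta$, and a graph is a cactus exactly when it has no $\Theta$ minor. Let $O_c$ be one node with $c$ loops. Contracting a spanning tree shows that a connected graph of cyclomatic number at least $c$ has an $O_c$ minor.

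A nonempty set $A\subseteq V(G)$ is *inseparable* if $G[A]-C$ is connected or empty for every clique $C$, including $C=\emptyset$. An *atom* is a maximal inseparable set. An induced 4-cycle is inseparable. If two inseparable sets share two nonadjacent vertices, then their union is inseparable, since no clique contains both vertices.

A connected induced subgraph $L$ of a simple graph $K$ is *gated* if every component of $K-L$ has at most one neighbor in $L$. This neighbor is the *gate* of the nodes of that component. Blocks are gated, and so is the 2-core of a connected graph containing a cycle.

**Lemma 2.1.** *Let $R$ be a representation of $G$ in $K$. For a subgraph $L$ of $K$, let $V_L$ be the set of vertices $v$ such that $R_v$ meets $L$.*

1. *If $L$ is gated, then the traces $R_v\cap V(L)$ represent $G[V_L]$ in $L$.*
2. *If $A$ is inseparable and not a clique, then $A\subseteq V_B$ for some block $B$ containing a cycle.*

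*Proof.* A path between two nodes of a gated subgraph $L$ stays in $L$, so the traces are connected. If two sets meet $L$ and share a node outside $L$, both contain its gate. This proves the first part.

For the second part, take the tree of blocks and cut-nodes of the component of $K$ that carries $A$. Give each block $B$ the bag $A\cap V_B$, and each cut-node $p$ the bag $\{v\in A:p\in R_v\}$. This is a tree decomposition of $G[A]$ in which adjacent bags intersect in cliques. Since $A$ is inseparable, the bags on one side of each tree edge cover $A$. Orient the edge towards such a side. The bag at a sink equals $A$, so $A\subseteq V_B$ for some block $B$.

The block $B$ is not a single node, as $A$ is not a clique. If $B$ were a single edge, the vertices whose traces contain both its ends would form a clique separating $G[A]$. ∎

**Lemma 2.2.** *A connected graph of minimum degree at least two and cyclomatic number at most $k$ is a subdivision of a graph of size at most $5k$.*

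*Proof.* A cycle is a subdivision of $O_1$. Otherwise, suppress all nodes of degree two. The result satisfies $3|V|\le 2|E|\le 2(|V|+k-1)$, so $|V|\le 2k-2$ and $|E|\le 3k-3$. ∎

We say that it is *NP-hard to distinguish* one class from another if a polynomial-time reduction maps satisfiable 3-CNF formulas into the first class and unsatisfiable ones into the second.

**Lemma 2.3** ([FMW26], [Ope26]; see also Lemma 6.1). *For every $k\ge3$, it is NP-hard to distinguish graphs $F$ with $\chi(F)\le3$ from graphs with $\chi(F)>k$.*

## 3 Approximate recognition is hard if $H$ is not a cactus

The proof in [CTVZ21] uses a subdivision of $H$ to pin down the representation. Such a gadget is tied to the host, so we need a construction from which a coloring can be read in any host.

For a graph $F$ on $\{1,\dots,n\}$, let $S(F)$ be the split graph with independent set $\{x_1,\dots,x_n\}$ and clique $\{y_e:e\in E(F)\}$, where $y_e$ is adjacent to $x_i$ exactly when $i\notin e$. Encoding a graph by non-incidences is a familiar device; compare the reductions in [CTVZ21, Section 6] and [ACD+23].

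**Lemma 3.1.** *If $S(F)$ is a $K$-graph, then $\chi(F)\le3\|K\|$.*

*Proof.* The sets $R_{x_i}$ are pairwise disjoint, so at most $|V(K)|$ of them contain an original node of $K$. Give each of these indices a private color.

Every other set $R_{x_i}$ lies in the interior of the path replacing an edge of $K$. For each edge, list these sets in their order along the path. Give the first index a private color, and color the others alternately with two further colors reserved for this edge.

Suppose that the ends of an edge $e=ij$ of $F$ have the same color. Then some $R_{x_l}$ lies between $R_{x_i}$ and $R_{x_j}$, while the first set $R_{x_h}$ on that path lies outside this stretch. The connected set $R_{y_e}$ meets both $R_{x_l}$ and $R_{x_h}$. Hence it meets $R_{x_i}$ or $R_{x_j}$, a contradiction. ∎

To deal with hosts of unbounded size, we extend $S(F)$ to an inseparable graph. Lemma 2.1 then confines its representation to one block.

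**Theorem 1.** *Let $H$ be a graph that is not a cactus, and let $k\ge2$. It is NP-hard to distinguish $H$-graphs from graphs with no host of level at most $k$.*

*Proof.* We reduce from distinguishing $\chi(F)\le3$ from $\chi(F)>15k$. We may assume that $n\ge3$ and that $1,2,\dots,n$ is a path in $F$. Indeed, between any two consecutive vertices we can insert a new vertex adjacent to just those two. This preserves both cases.

Let $T(F)$ be obtained from $S(F)$ by adding cliques $\{a_1,\dots,a_{n-1}\}$ and $\{b_1,\dots,b_{n-1}\}$. Every $y_e$ is adjacent to all new vertices. The remaining adjacencies are
$$a_i\sim b_j\iff j<i,\qquad x_j\sim a_i\iff j\le i+1,\qquad x_j\sim b_i\iff j\ge i.$$

**Claim 3.1.** *If $F$ is 3-colorable, then $T(F)$ is a $\Theta$-graph.*

*Proof.* Subdivide $\Theta$ into three paths of length $3n+5$, one for each color. Number the nodes of each path by *heights* $0,\dots,3n+5$, with heights $0$ and $3n+5$ at the two common ends. Define the following sets.

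- $R_{x_i}$ consists of the nodes of heights $3i,\dots,3i+4$ on the path of the color of $i$.
- $R_{a_i}$ consists of all nodes of height at most $3i+3$.
- $R_{b_i}$ consists of all nodes of height at least $3i+4$.
- For $e=ij$, $R_{y_e}$ is the complement of $R_{x_i}\cup R_{x_j}$.

The sets $R_{x_i}$ are pairwise disjoint: consecutive indices use different paths, and all other pairs use disjoint ranges of heights.

The ends of an edge $e$ have different colors. Thus $R_{y_e}$ omits one interior interval from each of two paths and contains the third path, so it is connected. It contains both common ends and every $R_{x_l}$ with $l\notin e$, so it has the required intersections. The three displayed conditions follow by comparing heights. ∎

**Claim 3.2.** *For every $F$ as above, the vertex set of $T(F)$ is inseparable.*

*Proof.* Let $1\le i<n$, let $j\in\{i,i+1\}$, and let $e$ be an edge containing $j$. Then $a_i,x_j,b_i,y_e$ is an induced 4-cycle. For fixed $i$, all these cycles share the nonadjacent vertices $a_i,b_i$, so their union $W_i$ is inseparable.

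The sets $W_i$ and $W_{i+1}$ share the nonadjacent vertices $x_{i+1}$ and $y_e$, where $e=\{i,i+1\}$. Hence $W_1\cup\dots\cup W_{n-1}$ is inseparable. This union contains every vertex. ∎

If $\chi(F)\le3$, then $T(F)$ is an $H$-graph by Claim 3.1, because $\Theta$ is a minor of $H$.

Suppose now that $T(F)$ has a host of level at most $k$. By Claim 3.2 and Lemma 2.1, it has a representation in a single block containing a cycle. By Lemma 2.2, it has a host of size at most $5k$, and so does its induced subgraph $S(F)$. Lemma 3.1 gives $\chi(F)\le15k$. ∎

Taking $k$ to be the level of $H$ recovers the hardness theorem of [CTVZ21]. More generally, recognition is NP-hard for every class that contains the $\Theta$-graphs and whose members have hosts of bounded level.

## 4 A polynomial-time algorithm if $H$ is a cactus

We now show that the hypothesis of Theorem 1 cannot be weakened.

**General idea.** We represent each atom in a cycle and join the cycles by bridges. For this to work, each clique along which an atom is attached must be *Helly*, meaning that its sets share a node. Making a given family of cliques Helly is NP-hard in general (see [DK24]). The fixed host lets us reduce to a bounded number of cliques.

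We use three known results.

- A connected $n$-vertex graph has at most $n$ atoms. In polynomial time one can compute an *atom tree*: a tree decomposition whose bags are the atoms, each occurring once, in which adjacent bags intersect in cliques [Lei93, BPS14].
- Circular-arc graphs can be recognized in linear time [McC03].
- Given a circular-arc graph and $q$ of its cliques, in time $2^{O(q\log q)}n^{O(1)}$ one can find a circular-arc representation in which these cliques are Helly, or decide that none exists [DK24, Theorem 1.3].

Let $G$ be connected, and let $A$ be an atom with neighbors $A_1,\dots,A_m$ in an atom tree. Put $C_i=A\cap A_i$; these cliques are nonempty. Let $G_A$ be $G[A]$ together with pairwise nonadjacent vertices $w_1,\dots,w_m$, where $N(w_i)=C_i$.

**Lemma 4.1.** *If $G$ is an $H$-graph, then so is $G_A$.*

*Proof.* Put $X_i=A_i\setminus A$. This set is nonempty by maximality of $A_i$, and connected because $A_i$ is inseparable. Every $v\in C_i$ has a neighbor in $X_i$, since $G[A_i]-(C_i\setminus\{v\})$ is connected.

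By the properties of a tree decomposition, the sets $X_i$ are pairwise disjoint, there are no edges between them, and $X_i$ has no neighbor in $A\setminus C_i$. We can therefore represent $w_i$ by $\bigcup_{v\in X_i}R_v$. ∎

Consider a representation of an induced subgraph of $G_A$ that contains $A$ and $w_i$. To *absorb* $w_i$ is to add $R_{w_i}$ to $R_v$ for every $v\in C_i$. The sets remain connected. No new intersection appears, because only members of the clique $C_i\cup\{w_i\}$ meet $R_{w_i}$. Afterwards $C_i$ is Helly, and all previously Helly cliques remain so.

**Lemma 4.2.** *Let $H$ be a cactus, let $G_A$ be an $H$-graph, and suppose that $A$ is not a clique. There is a family $\mathcal Q$ of at most $\|H\|$ cliques, each of the form $C_i\cup C_j$ with $i=j$ allowed, with the following property. After deleting every $w_i$ for which $C_i$ lies in a member of $\mathcal Q$, the remaining graph has a circular-arc representation in which all members of $\mathcal Q$ are Helly.*

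*Proof.* Take a representation $R$ of $G_A$ in a subdivision of $H$. By Lemma 2.1, there is a cycle $Z$ of this subdivision with $A\subseteq V_Z$, and the traces on $Z$ represent $G_A[V_Z]$. We put two kinds of cliques into $\mathcal Q$.

First, include $C_i$ whenever $R_{w_i}$ contains an original node of $H$. This gives at most $|V(H)|$ cliques. If $R_{w_i}$ misses $Z$, its nodes have a common gate in $Z$, which lies in $R_v$ for every $v\in C_i$. If $R_{w_i}$ meets $Z$, absorb $w_i$ in the representation by traces. In both cases $C_i$ is Helly in $Z$.

Second, consider an edge of $H$ whose path $P$ is not part of $Z$ and has some sets $R_{w_i}$ in its interior. Let $R_{w_a}$ and $R_{w_b}$ be the first and last of them, and include $C_a\cup C_b$. All interior nodes of $P$ have the same gate in $Z$. It belongs to $R_v$ for every $v\in C_a\cup C_b$, so this union is a clique and is Helly in $Z$.

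Suppose $R_{w_i}$ lies in the interior of this path $P$, and let $v\in C_i$. Since $R_v$ meets $Z$, it runs from $R_{w_i}$ to an end of $P$. It therefore meets $R_{w_a}$ or $R_{w_b}$. Thus $C_i\subseteq C_a\cup C_b$.

We have chosen at most $\|H\|$ cliques, and every undeleted $w_i$ has $R_{w_i}\subseteq V(Z)$. The representation in $Z$, restricted to the remaining vertices, is as required. ∎

**Theorem 2.** *For every fixed cactus $H$, there is a polynomial-time algorithm which, given $G$, either constructs a representation of $G$ in a cactus or correctly reports that $G$ is not an $H$-graph.*

*Proof.* We treat the components of $G$ separately, so assume that $G$ is connected. Compute an atom tree. For each atom $A$, we seek a representation of $G[A]$ in a node or cycle $Z_A$ in which every $C_i$ is Helly.

If $A$ is a clique, a single node suffices. Otherwise, try all $n^{O(\|H\|)}$ families $\mathcal Q$ of the form in Lemma 4.2, and test the stated property with the two circular-arc algorithms. If no family succeeds, then $G$ is not an $H$-graph, by Lemmas 4.1 and 4.2. If one succeeds, absorb all remaining vertices $w_i$ and restrict the representation to $A$. Every $C_i$ is now Helly.

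Take the disjoint union of the graphs $Z_A$. For each edge $AA'$ of the atom tree, join a common node of $A\cap A'$ in $Z_A$ to a common node of $A\cap A'$ in $Z_{A'}$. The new edges are bridges, so the result is a cactus.

Represent each vertex $v$ by the union of its sets over all atoms containing it. These atoms form a subtree, and the union contains both ends of each corresponding bridge, so it is connected. Two unions intersect exactly when their vertices are adjacent within some atom. Every edge of $G$ lies in an atom, so we have represented $G$. ∎

Theorems 1 and 2 give the dichotomy.

**Corollary 3.** *Assume $\mathsf P\ne\mathsf{NP}$. A graph $H$ is a cactus if and only if, for some constant $k$, a polynomial-time algorithm represents every $H$-graph in a graph of level at most $k$.*

## 5 Hosts of bounded size and split graphs

The cactus produced by Theorem 2 may have many cycles. This is unavoidable once a component of $H$ has three.

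**Theorem 4.** *Suppose that $H$ is not a cactus or has a component of cyclomatic number at least three.*

1. *For every graph $H'$, it is NP-hard to distinguish split $H$-graphs from split graphs that are not $H'$-graphs.*
2. *For every $k\ge3$, it is NP-hard to distinguish $H$-graphs from graphs with no host of cyclomatic number at most $k$.*

*Proof.* The graph $H$ has $\Theta$ or $O_3$ as a minor.

*Part 1.* Let $F$ be 3-colorable. Claim 3.1 shows that $S(F)$ is a $\Theta$-graph. It is also an $O_3$-graph: represent the $x_i$ by distinct subdivision nodes on the loops of their colors, and represent $y_{ij}$ by all nodes except those of $x_i$ and $x_j$. Thus $S(F)$ is an $H$-graph. If instead $\chi(F)>3\|H'\|$, then $S(F)$ is not an $H'$-graph, by Lemma 3.1. Now apply Lemma 2.3.

*Part 2.* By Theorem 1, we need only treat $H=O_3$. We may assume that $F$ has at least four vertices. Extend $S(F)$ to a graph $S^+(F)$ as follows. Give every $x_i$ an adjacent twin $x_i'$. Then, for every $i$, add a vertex $s_i$ whose only non-neighbor is $x_i'$ and a vertex $t_i$ whose only non-neighbor is $x_i$.

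If $F$ is 3-colorable, reserve three consecutive subdivision nodes for each $i$ on the loop of its color. Represent $x_i$ by the first two and $x_i'$ by the last two. Represent $s_i$ by the complement of $R_{x_i'}$, and $t_i$ by the complement of $R_{x_i}$. Represent $y_{ij}$ by the complement of the six nodes reserved for $i$ and $j$. This shows that $S^+(F)$ is an $O_3$-graph.

Conversely, suppose that $S^+(F)$ is represented in a graph $K$ of cyclomatic number at most $k$. Since $S^+(F)$ is connected, we may assume that $K$ is connected. Let $L$ be its 2-core. The cycle $x_i,x_i',t_i,s_i$ is induced, so $R_{x_i}$ meets $L$ by Lemma 2.1.

Each $R_{y_e}$ also meets $L$. Otherwise, two disjoint sets $R_{x_i}$ with $i\notin e$ would both contain the gate of $R_{y_e}$. Hence the traces represent $S(F)$ in $L$. Lemmas 2.2 and 3.1 give $\chi(F)\le15k$, and Lemma 2.3 applies. ∎

With only two cycles, the graph $S(F)$ still gives hardness of exact recognition.

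**Theorem 5.** *If some component of $H$ contains two distinct cycles, then recognizing $H$-graphs is NP-complete even for split graphs.*

*Proof.* Membership in NP is shown in [CTVZ21]. By Theorem 4, we may assume that $H$ is a cactus with at most two cycles in each component. It has an $O_2$ minor.

Deciding whether the vertices of a graph $F_0$ can be partitioned into two induced linear forests is NP-hard [Far04]. We may assume that $F_0$ has no isolated vertices. Let $F$ consist of $4\|H\|+3$ disjoint copies of $F_0$.

Suppose that $F_0$, and hence $F$, has such a partition. Place the $x_i$ of each part on one loop of $O_2$, so that adjacent vertices of that part occupy consecutive nodes. For every edge $ij$, the complement of the nodes of $x_i$ and $x_j$ is connected, and we use it to represent $y_{ij}$. So $S(F)$ is an $H$-graph.

Conversely, represent the connected graph $S(F)$ in a subdivision of one component of $H$. Call $i$ *exceptional* if $R_{x_i}$ contains an original node or lies inside a subdivided bridge. At most four of these sets lie inside any one bridge. Indeed, if $R_{x_i}$ were the middle one of five and $e$ were an edge at $i$, then $R_{y_e}$ would meet both sides of $R_{x_i}$ while avoiding it. So there are at most $4\|H\|$ exceptional vertices, and three copies of $F_0$ contain none.

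For every other $i$, the set $R_{x_i}$ lies in exactly one of at most two cycles. Suppose that both ends of an edge $ij$ are assigned to a cycle $Z$ in this way. The trace of $R_{y_{ij}}$ on $Z$ is connected, so $i$ and $j$ are cyclically consecutive among the vertices assigned to $Z$. These vertices therefore induce in $F$ either a linear forest or a single cycle. One of the three copies contains neither of these at most two cycles of $F$, and it is partitioned into two induced linear forests. ∎

We could not extend Theorem 4 to two cycles.

**Problem 1.** Is it NP-hard, for every $H'$, to distinguish $O_2$-graphs from graphs that are not $H'$-graphs?

By Lemma 3.1, it would suffice to prove Lemma 2.3 with yes-instances that can be partitioned into two induced linear forests.

## 6 Hosts of bounded treewidth

The argument of Section 3 does not rule out hosts of bounded treewidth: $T(F)$ always has a host with two nodes and $\max\{3,\chi(F)\}$ parallel edges. We use a different construction, based on digraphs.

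Call a digraph $D$ *rotating* if there is a map $\psi\colon V(D)\to\mathbb Z_9$ with $\psi(v)-\psi(u)\in\{3,4\}$ for every arc $uv$. The chromatic number of a digraph is that of its underlying graph.

**Lemma 6.1.** *For every $k\ge3$, it is NP-hard to distinguish rotating digraphs from loopless digraphs of chromatic number greater than $k$.*

A rotating digraph is 3-colored by $\lfloor\psi/3\rfloor$, so this lemma implies Lemma 2.3. We prove it in Section 6.2.

### 6.1 The reduction

**Theorem 6.** *Let $H$ have a $\Delta_4$ minor, and let $k\ge2$. It is NP-hard to distinguish $H$-graphs from graphs with no host of treewidth at most $k$.*

*Proof.* Let $D$ be a loopless digraph with $N$ vertices. Write $e^-$ and $e^+$ for the tail and head of an arc $e$. Let $F$ have the arcs of $D$ as vertices, with $e,f$ adjacent when $e^+=f^-$ or $f^+=e^-$. Let $G$ be the complement of $F$. By Lemma 6.1, the next two claims prove the theorem.

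**Claim 6.1.** *If $D$ is rotating, then $G$ is a $\Delta_4$-graph.*

*Proof.* Give each arc $e$ the class $\lfloor\psi(e^+)/3\rfloor\in\{0,1,2\}$. Each class is a clique of $G$. Assign one original node of $\Delta_4$ to each class, and put that node into the sets of all arcs in the class.

Subdivide each edge $N$ times. We describe the four paths between classes $0$ and $1$, with interior nodes numbered $1,\dots,N$ starting from class $0$. The other pairs of classes are handled by shifting $\psi$ by multiples of three.

Let $e$ have class $0$ and $f$ have class $1$. Call $(e,f)$ *special* if $\psi(e^+)=0$ and $\psi(f^-)\ne0$. If $f^+=e^-$, then necessarily $\psi(f^+)=5$, $\psi(e^+)=0$, and $\psi(f^-)\in\{1,2\}$, so the pair is special. If $e^+=f^-$, the pair is not special. It follows that:

- a non-special pair is adjacent in $G$ exactly when $e^+\ne f^-$;
- a special pair is adjacent in $G$ exactly when $e^-\ne f^+$.

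Choose two numberings $\nu_1,\nu_2$ of $V(D)$ by $1,\dots,N$. Both list $\psi^{-1}(0)$ first, and they are opposite to each other within this set and within its complement. On path $i\in\{1,2\}$, give $e$ the nodes numbered at most $\nu_i(e^+)$, and give $f$ the nodes numbered above $\nu_i(f^-)$. Special pairs do not meet on these paths. A non-special pair meets on at least one of them exactly when $e^+\ne f^-$.

Next choose two opposite numberings $\nu_3,\nu_4$ of $V(D)$. On path $i\in\{3,4\}$, give each $e$ with $\psi(e^+)=0$ the nodes numbered at most $\nu_i(e^-)$. Give each $f$ with $\psi(f^-)\ne0$ the nodes numbered above $\nu_i(f^+)$. Other arcs receive no interior nodes of these paths. Only special pairs can meet here, and they do so exactly when $e^-\ne f^+$.

Each set consists of paths starting at the node of its class, so it is connected. ∎

**Claim 6.2.** *If $G$ has a host of treewidth at most $k$, then $\chi(D)\le2^{3k+3}$.*

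*Proof.* The arcs in a clique of $F$ have distinct heads and distinct tails. Each thus has at most two neighbors in the clique, so $F$ has no clique of size four.

Take a tree decomposition of width at most $k$ of the subdivided host. The bags meeting $R_e$ form a subtree, and no four of these subtrees are pairwise disjoint. For subtrees of a tree, the minimum size of a hitting set equals the maximum number of pairwise disjoint members [GL70]. Hence three bags, with at most $3k+3$ nodes in total, meet all the sets $R_e$. The arcs whose sets contain a given node are independent in $F$, so $\chi(F)\le3k+3$.

Finally we use the classical argument of [HE72]. Color each vertex of $D$ by the set of colors of its incoming arcs. The color of an arc $uv$ belongs to the set of $v$ but not to that of $u$. This coloring is therefore proper. ∎

This completes the proof of Theorem 6. ∎

The graph $\Delta_4$ has treewidth two. This is the least possible, since chordal graphs can be represented in trees in polynomial time.

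**Problem 2.** For which $H$ can a host of bounded treewidth be found in polynomial time for every $H$-graph?

### 6.2 Coloring rotating digraphs

We now prove Lemma 6.1. The construction, the lists obtained from Austin's theorem, and the idea of aligning these lists are due to [Ope26]. We replace their half-turn by a rotation of order five. As we only need to bound the chromatic number, a deterministic form of their alignment lemma suffices, and we finish with a theorem of Borsuk–Ulam type. For earlier uses of topology in approximate coloring, see [KOWŽ23].

We use three classical results. All products carry the maximum metric.

**Label Cover** [ALM+98, Raz98]. An instance is a list of constraints $e=(u,v,\pi_e)$, with $u\in U$, $v\in V$, and $\pi_e\colon\Sigma_U\to\Sigma_V$. A labeling $\sigma$ satisfies $e$ if $\pi_e(\sigma(u))=\sigma(v)$. For every $\eta>0$, there are fixed alphabets for which it is NP-hard to distinguish satisfiable instances from those in which every labeling satisfies at most an $\eta$ fraction of the constraints.

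**Austin's theorem** [Aus16, Theorem 1.1]. For all $L,\delta>0$ there is an integer $d_0(L,\delta)$ with the following property. Every $L$-Lipschitz real function on $[0,1]^N$, for any $N$, is within $L^1$-distance $\delta$ of a function of at most $d_0(L,\delta)$ variables.

**Dold's theorem** [Dol83]. There is no equivariant continuous map from an $\ell$-connected $\mathbb Z_5$-space to a sphere of dimension at most $\ell$ with a free linear $\mathbb Z_5$-action.

We need the following consequence. Let $\mathcal E$ be the join of $4k+1$ copies of $\mathbb Z_5$, with the diagonal action. Then every continuous $h\colon\mathcal E\to\mathbb R^k$ is constant on some orbit. Otherwise, subtracting the mean from $(h(y+\mu))_{\mu\in\mathbb Z_5}$ and normalizing would map the $(4k-1)$-connected space $\mathcal E$ equivariantly to a free sphere of dimension $4k-1$.

**Lemma 6.2.** *For all $s,d$ there is $r$ with the following property. Assign a set $\Lambda(I)$ of size at most $d$ to each nonempty $I\subseteq\{0,\dots,r\}$ of size at most $s$. Suppose that $\Lambda(I)\cap\Lambda(J)=\emptyset$ whenever $\max I<\min J$. Then there are an $s$-element set $W$ and a map $o\colon\bigcup_{I\subseteq W}\Lambda(I)\to W$ such that $o(c)\in I$ whenever $I\subseteq W$ and $c\in\Lambda(I)$.*

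*Proof.* Pad each set with new elements and enumerate it as $\lambda_1(I),\dots,\lambda_d(I)$. For large $r$, Ramsey's theorem gives a set $Y$ of size $2s$ that is homogeneous in the following sense. For $I,J\subseteq Y$, whether $\lambda_a(I)=\lambda_b(J)$ depends only on $a$, $b$, and the positions of $I$ and $J$ within $I\cup J$. Let $W$ consist of the elements in odd positions of $Y$.

Let $c=\lambda_a(I)$ with $I\subseteq W$, and suppose that no element of $I$ can serve as $o(c)$. For each $i\in I$, there are then $J\subseteq W$ and $b$ with $i\notin J$ and $c=\lambda_b(J)$. Replace $i$ by its successor in $Y$ to obtain $I'$. The pairs $(I,J)$ and $(I',J)$ have the same pattern, so $\lambda_a(I')=c=\lambda_a(I)$.

By homogeneity, $\lambda_a$ agrees on any two $|I|$-subsets of $Y$ whose increasing enumerations differ in just one position. Such changes connect all $|I|$-subsets of $Y$. In particular, $\lambda_a$ agrees on the first $|I|$ and the last $|I|$ elements of $Y$, contrary to the hypothesis. ∎

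*Proof of Lemma 6.1.* Put
$$s=4k+1,\quad m=3000s,\quad \delta=\frac1{200(m+1)^s5^{2s+1}},\quad d=k\,m^s\,d_0(30s,\delta/k).$$
Take $r$ from Lemma 6.2, and reduce from Label Cover with $\eta=4^{-r-1}d^{-2}$. Let $\mathbb T=\mathbb R/\mathbb Z$, let $\Gamma\subseteq\mathbb T$ consist of the multiples of $1/3000$, and put $\alpha=2/5$.

**Construction.** For $0\le j\le r$, a *question of layer $j$* is a tuple in $V^j\times U^{r-j}$. Its set of answers is $M_j=\Sigma_V^j\times\Sigma_U^{r-j}$.

A *chain* is a sequence of constraints $e_l=(u_l,v_l,\pi_{e_l})$, $1\le l\le r$. It determines the questions $q_j=(v_1,\dots,v_j,u_{j+1},\dots,u_r)$. For $i\le j$, it also determines the map $\pi_{ij}\colon M_i\to M_j$ that applies $\pi_{e_l}$ in each position $l$ with $i<l\le j$.

The vertices of $D$ are the pairs $(q,x)$, where $q$ is a question of some layer $j$ and $x\in\Gamma^{M_j}$. Define an auxiliary weighted graph on these vertices:

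- join $(q,x)$ to $(q,x')$ with length equal to the distance between $x$ and $x'$;
- for every chain and every $j$, join $(q_j,x)$ to $(q_0,x\circ\pi_{0j})$ with length zero.

Let $\rho$ be the shortest-path distance. For $X=(q,x)$, let $X+\alpha$ be obtained by adding $\alpha$ to every coordinate of $x$. Put an arc from $X$ to $Y$ whenever $\rho(X+\alpha,Y)\le1/30$. If this creates a loop, output a tournament on $k+1$ vertices instead of $D$. The construction takes polynomial time.

**Completeness.** A satisfying labeling gives an answer $\sigma(q)$ to every question. The map $\varphi(q,x)=x(\sigma(q))\in\mathbb T$ is 1-Lipschitz with respect to $\rho$, and $\varphi(X+\alpha)=\varphi(X)+\alpha$. Along every arc, $\varphi$ therefore advances by an amount in $[11/30,13/30]\subseteq(3/9,4/9)$. There are no loops, and $\psi=\lfloor9\varphi\rfloor$ shows that $D$ is rotating.

**Soundness.** Suppose that every labeling satisfies at most an $\eta$ fraction of the constraints. Suppose also that $D$ is loopless and has a proper coloring with classes $C_1,\dots,C_k$. We derive a contradiction in four steps.

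*Step 1 (Lipschitz functions).* The function $X\mapsto\max\{0,1-30\rho(X,C_i)\}$ is 30-Lipschitz on the grid of each question. If $X\in C_i$, it equals $1$ at $X$ and $0$ at $X+\alpha$. Real-valued Lipschitz functions extend with the same constant. For each question $q$ of layer $j$, these $k$ functions thus extend to a 30-Lipschitz map $f_q\colon\mathbb T^{M_j}\to\mathbb R^k$.

Every point is within $1/6000$ of the grid. Hence, for every chain, every $j$, and every $x\in\mathbb T^{M_j}$,
$$\|f_{q_j}(x)-f_{q_j}(x+\alpha)\|\ge0.99,\tag{1}$$
$$\|f_{q_j}(x)-f_{q_0}(x\circ\pi_{0j})\|\le0.01.\tag{2}$$

*Step 2 (lists).* Consider a chain, a nonempty set $I$ of at most $s$ layers with $b=\min I$, and $t\in\{1/m,2/m,\dots,1\}^I$. Define
$$F_{I,t}(z)=f_{q_b}\Bigl(\sum_{j\in I}t_j\,z_j\circ\pi_{bj}\bmod1\Bigr),\qquad z_j\in[0,1]^{M_j}.$$
This map is $30s$-Lipschitz. Applying Austin's theorem to its $k$ coordinates gives a map $g_{I,t}$ of at most $k\,d_0(30s,\delta/k)$ variables with $\mathbb E\|F_{I,t}-g_{I,t}\|\le\delta$. Choose $g_{I,t}$ and its variables by a rule depending only on $F_{I,t}$.

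Let $\Lambda(I)\subseteq M_r$ consist of all $\pi_{jr}(a)$ such that the variable $z_j(a)$ is chosen for some $t$. Then $|\Lambda(I)|\le d$.

Suppose that $\max I<l=\min J$, and fix all constraints of the chain except $e_l$. The maps $F_{I,t}$ depend on $e_l$ only through $u_l$, and the maps $F_{J,t}$ only through $v_l$. The $l$-th entries of the answers indexing the chosen variables thus give a list of at most $d$ labels to each possible $u_l$ and each possible $v_l$. If $\Lambda(I)\cap\Lambda(J)\ne\emptyset$, then $e_l$ is satisfied by some pair of labels from these lists. Choosing labels at random from the lists shows that this occurs for at most a $d^2\eta$ fraction of the choices of $e_l$.

There are fewer than $4^{r+1}$ pairs $(I,J)$, so some chain satisfies the hypothesis of Lemma 6.2. Fix that chain and the resulting $W$ and $o$, and write $f=f_{q_0}$.

*Step 3 (rotating the lists).* For $\omega\in\mathbb Z_5^W$, define $\theta_\omega\colon M_r\to\mathbb T$ by $\theta_\omega(c)=\alpha\,\omega_{o(c)}$ where $o(c)$ is defined, and by $0$ elsewhere. For $t\in[0,1]^W$ with $\max_jt_j=1$ and for $z=(z_j)_{j\in W}$, put
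$$x_z(t,\omega)=\sum_{j\in W}t_j\,z_j\circ\pi_{0j}+\theta_\omega\circ\pi_{0r}\ \in\ \mathbb T^{M_0}.$$

We claim that there is a single $z$ for which
$$\bigl\|f(x_z(t,\omega'))-f(x_z(t,\omega)+\mu\alpha)\bigr\|\le0.05\tag{3}$$
holds whenever $\mu\in\mathbb Z_5$ and $\omega'_j=\omega_j+\mu$ for all $j$ with $t_j\ge1/m$.

First let all entries of $t$ be multiples of $1/m$. Let $I$ be its support, and choose $j_0$ with $t_{j_0}=1$. For $\theta\colon M_r\to\mathbb T$, obtain $z^\theta$ from $z$ by adding $\theta\circ\pi_{j_0r}$ to $z_{j_0}$ modulo one. This operation preserves the uniform measure.

Take $\theta=\theta_{\omega'}$ and $\theta'=\theta_\omega+\mu\alpha$. Since $t_{j_0}=1$, inequality (2) shows that the two values in (3) are within $0.01$ of $F_{I,t}(z^\theta)$ and $F_{I,t}(z^{\theta'})$, respectively. As $o$ maps $\Lambda(I)$ into $I$, the maps $\theta$ and $\theta'$ agree on $\Lambda(I)$. Hence $g_{I,t}(z^\theta)=g_{I,t}(z^{\theta'})$, and
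$$\mathbb E\|F_{I,t}(z^\theta)-F_{I,t}(z^{\theta'})\|\le2\delta.$$

There are at most $(m+1)^s5^{2s+1}$ choices of $(t,\omega,\omega',\mu)$, so these expectations sum to at most $0.01$. Some $z$ therefore gives (3), with bound $0.03$, for all of them at once.

For general $t$, round its entries down to multiples of $1/m$. Each of the two values in (3) changes by at most $30s/m=0.01$. This proves the claim, and we fix this $z$.

*Step 4 (topology).* Identify $(t,\omega)$ with $(t,\omega')$ when $\omega$ and $\omega'$ agree on the support of $t$. The resulting space is the join $\mathcal E$ of $s$ copies of $\mathbb Z_5$, with weights normalized by their maximum. Define
$$h(t,\omega)=\mathbb E\,f(x_z(t,\omega')),$$
where, independently for each $j$, we take $\omega'_j=\omega_j$ with probability $\min\{1,mt_j\}$ and $\omega'_j=0$ otherwise.

This map is continuous in $t$ and does not depend on $\omega_j$ when $t_j=0$. It is thus a continuous map $\mathcal E\to\mathbb R^k$. By (3),
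$$\|h(t,\omega+\mu)-f(x_z(t,\omega)+\mu\alpha)\|\le0.05\qquad\text{for all }\mu\in\mathbb Z_5.$$
By the consequence of Dold's theorem, $h(t,\omega)=h(t,\omega+1)$ at some point. For $x=x_z(t,\omega)$ we obtain $\|f(x)-f(x+\alpha)\|\le0.1$, contradicting (1). ∎
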